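\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbf G}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Op}{O_{\mathbb P}}
\newcommand{\op}{o_{\mathbb P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Non-backtracking spectral radius]{On the non-backtracking spectral radius of the configuration model with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
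\subjclass[2020]{60B20, 05C80, 60F05}
\keywords{Non-backtracking matrix, configuration model, central limit theorem}

\begin{document}

\begin{abstract}
We prove a concentration bound for the leading non-backtracking eigenvalue of the configuration model that holds for every degree sequence. Let $N$ be the sum of the degrees, and let $\alpha$ and $\sigma^2$ be the mean and variance of the excess degree. When $\alpha>1$, the eigenvalue (replaced by $1$ if the graph is a forest) differs from $\alpha$ by at most the order of
\[
\frac{\sigma^2}{\sqrt{N\alpha(\alpha-1)}}
\]
in probability. Vertices of degree one, heavy tails and $\alpha\to1$ are all allowed. A central limit theorem shows that this order cannot be improved. We also obtain a necessary and sufficient condition for the eigenvalue to be asymptotic to $\alpha$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The non-backtracking matrix of a graph records which oriented edge may follow which without a reversal. It arose in the study of zeta functions of graphs \cite{Has,Bass}. Its leading eigenvalue $\lambda_1$ is the exponential growth rate of the number of non-backtracking walks.

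For a sparse random graph, one expects $\lambda_1$ to be close to the mean offspring number of the local branching process. Bordenave, Lelarge and Massouli\'e \cite{BLM} proved this for Erd\H os--R\'enyi graphs and block models. Their method was extended to other models with independent edges in \cite{GLM,SM}. McKenzie \cite{McK} recently obtained lower bounds for the subsequent eigenvalues from local convergence and an exponential moment of the degrees.

The closest work to ours is that of Louvaris, Wise and Yehuda \cite{LWY}. They consider uniform graphs whose degrees are bounded and at least $2$, and whose degree distribution approaches a law $P$ at a rate $O(n^{-d})$. They prove that with high probability
\begin{equation}\label{old}
\left|\lambda_1-\frac{\E[P(P-1)]}{\E[P]}\right|\le\frac1{c\log n}.
\end{equation}
They ask whether one can relax the rate assumption, allow unbounded degrees of finite variance, and allow vertices of degree one.

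In this paper we remove all assumptions on the degrees in the configuration model, and find the scale of the error. The bound transfers to uniform simple graphs whenever the mean excess degree is bounded. This answers the three questions, and replaces the right side of \eqref{old} by $\Op(n^{-1/2}+n^{-d})$. The error is negligible compared with $\alpha-1$ all the way down to the critical window of \cite{HM,HJL}.

The proofs in \cite{BLM,LWY} combine a coupling to a tree with the trace method. We instead expose the edges one at a time and follow a matrix of walk generating functions, which evolves by Schur complements. This is modelled on the use of the susceptibility in the study of component sizes, as in \cite{Ald}. One step uses the second moment of a determinant, in the spirit of \cite{BCG}, computed through exterior powers as in \cite{HPS}.

\section{Motivation from geometric group theory}
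A finite connected graph with degrees in $\{2,\dots,2k\}$ determines a subgroup of the free group $F_k$ with growth exponent $\log\lambda_1$. In this way \eqref{old} shows that the exponents of subgroups are dense in $[0,\log(2k-1)]$; see \cite{LWY,CLWY}.

Small exponents come from graphs in which almost all vertices have degree $2$, and there one wants a relative error. Suppose that $b\to\infty$ vertices have degree at least $3$. In the notation below, $\sigma^2\le2k(\alpha-1)$ and $N(\alpha-1)\ge3b$. Theorem~\ref{main} therefore gives
\[
\log\lambda_1=\bigl(1+\Op(b^{-1/2})\bigr)\log\alpha,
\]
however many vertices of degree $2$ there are.

\section{Model and main results}
\subsection{The model}
Let $d_1,\dots,d_n$ be positive integers with even sum $N$ and maximum $\Delta$.

\begin{defn}[Configuration model]
Attach $d_v$ half-edges to each vertex $v$. The multigraph $\G$ is obtained by joining the half-edges according to a uniform perfect matching.
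\end{defn}

\begin{defn}[Non-backtracking matrix]
The matrix $B_\Gamma$ of a multigraph $\Gamma$ is indexed by oriented edges. Its $(x,y)$ entry is $1$ if $y$ starts where $x$ ends and is not the reverse of $x$, and is $0$ otherwise. We write $\lambda_1(\Gamma)=\rho(B_\Gamma)$, where $\rho$ is the spectral radius.
\end{defn}

Thus $\lambda_1=0$ for a forest, and $\lambda_1\ge1$ otherwise. The \emph{excess degree} $\xi$ is the degree of the vertex of a uniform half-edge, minus one. Put
\[
\alpha=\E\xi=\frac1N\sum_vd_v(d_v-1),\qquad \sigma^2=\operatorname{Var}\xi,
\]
\[
w=\min\left\{\frac{\sigma^2}{\sqrt{N\alpha(\alpha-1)}},\ \Bigl(\frac{\sigma^4}N\Bigr)^{1/3}\right\}.
\]
The first term is omitted if $\alpha\le1$. It is the smaller one whenever $w=o(\alpha-1)$.

\begin{notation}
Limits are taken along a sequence of degree sequences with $N\to\infty$. An event holds \emph{with high probability} if its probability tends to $1$. We write $X=\Op(y)$ if $X/y$ is tight, and $X=\op(y)$ if $X/y\to0$ in probability. The Euclidean and operator norms are $\|\cdot\|$, and $\|\cdot\|_F$ is the Frobenius norm.
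\end{notation}

\subsection{Main results: concentration and fluctuations}

\begin{theorem}\label{main}
For every $\eta>0$ there is a constant $C_\eta$ such that, for every degree sequence,
\[
\PP\bigl(|\max(\lambda_1(\G),1)-\max(\alpha,1)|>C_\eta w\bigr)\le\eta.
\]
\end{theorem}

\begin{theorem}\label{clt}
Suppose that $\alpha>1$, $w=o(\alpha-1)$, $\liminf\sigma/\alpha>0$, and
\begin{equation}\label{lind}
\E\bigl[(\xi-\alpha)^2;\ (\xi-\alpha)^2>\eta N\alpha w\bigr]=o(\sigma^2)\quad\text{for every }\eta>0.
\end{equation}
Then
\[
\frac{\sqrt{N\alpha(\alpha-1)}}{\sigma^2}\,\bigl(\lambda_1(\G)-\alpha\bigr)\ \Longrightarrow\ \mathcal N(0,2).
\]
\end{theorem}

Theorem~\ref{clt} applies if the degree distribution converges, together with its third moment, to a non-constant law, and $N(\alpha-1)^3\to\infty$. This includes the barely supercritical range. It also applies to the infinite variance power laws $d_i\asymp(n/i)^\gamma$ with $1/2<\gamma<1$, for which $N\alpha w\asymp n^{3\gamma-1/2}\gg\Delta^2$. We do not claim that $w$ is the exact order when \eqref{lind} fails.

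\begin{corollary}\label{lln}
We have $\max(\lambda_1(\G),1)/\max(\alpha,1)\to1$ in probability if and only if $\Delta=o(\max(\alpha,1)\sqrt N)$. This always holds when $\alpha\to\infty$.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem~\ref{main} and $\sigma^2\le\Delta\alpha$. If the condition fails, then $\Delta(\Delta-1)\le\alpha N$ shows that $\alpha=O(1)$ and $\Delta\asymp\sqrt N$ along a subsequence. Along a further subsequence, the factorial moments of the number of loops at a vertex of degree $\Delta$ converge to those of a nonzero Poisson variable. Since $j$ loops at one vertex force $\lambda_1\ge2j-1$, the ratio does not tend to $1$.
\end{proof}

\begin{corollary}[Simple graphs]\label{simple}
Suppose that $\alpha=O(1)$, and let $\G'$ be a uniform simple graph with the given degrees. Then
\[
\max(\lambda_1(\G'),1)=\max(\alpha,1)+\Op(w).
\]
Under the hypotheses of Theorem~\ref{clt}, also $w/|\lambda_1(\G')-\alpha|=\Op(1)$.
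\end{corollary}
\begin{proof}
The graph $\G'$ is $\G$ conditioned to be simple. By \cite[Thm.~1.1]{Jan09}, this event has probability bounded away from zero when $\sum d_v^2=O(N)$.
\end{proof}

In particular, suppose that the degree distribution converges to $P$ with its second moment, and that $\E[P(P-1)]>\E[P]$. Then $\Delta=o(\sqrt N)$, so $\lambda_1\to\E[P(P-1)]/\E[P]$ in probability in both models.

\subsection{Proof of Theorem~\ref{main}}
We compare $\lambda_1(\G)$ with a deterministic number $r>1$, which may depend on $N$. Put
\[
z=\frac1r,\qquad \epsilon=1-z,\qquad \mu=\epsilon N,\qquad V=\frac{\sigma^2}{r(r-1)},\qquad \hat m=\min(m,\mu).
\]
Fix constants $0<\beta\le1/16$ and $0<\delta\le1/100$.

Generate $\G$ by repeatedly joining a uniform ordered pair $(e,f)$ of distinct free half-edges. Time is indexed by the number $m=N,N-2,\dots$ of free half-edges, and sums over time run over even integers. We write $\E_m,\PP_m$ for conditioning on the history at time $m$.

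We maintain a subgraph $\Gamma_m$, initially without edges. For distinct free half-edges $a,b$, let
\[
T_{ab}=z^{1+\dist(a,b)},\qquad T_{aa}=0,
\]
where $\dist$ is the distance in $\Gamma_m$ between their vertices. The pair $(e,f)$ is \emph{short} if $T_{ef}>1-\beta$, which is possible only if $\epsilon<\beta$. We add the new edge to the subgraph unless the pair is short. In either case $e$ and $f$ cease to be free.

\begin{defn}[Walk matrix]
Suppose that $\lambda_1(\Gamma_m)<r$. For free half-edges $a,b$, let $K_{ab}$ be the sum of $z^{1+\text{length}}$ over the non-backtracking walks in $\Gamma_m$ from the vertex of $a$ to the vertex of $b$. The empty walk is excluded when $a=b$. Put
\begin{gather*}
g=K\one,\qquad h=g-\one,\qquad S=\sum_ag_a,\qquad s=S-m,\qquad H=\|h\|^2,\\
D=\tr K,\qquad F=\|K\|_F^2,\qquad \Theta=\|T\|_F^2,\qquad \Lambda=1+\|g\|^{2/3}+D.
\end{gather*}
\end{defn}

We add a subscript $m$ to these scalars when needed. Initially
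\[
s_N=N(\alpha-r)/r,\qquad H_N=V\mu+s_N^2/N.
\]
We will see that the sign of $s$ decides whether $\lambda_1(\G)<r$. The natural scale of $s$ is
\[
Y=|s_N|+V\sqrt\mu.
\]

\begin{assumption}\label{ass}
We have $\sigma>0$, $1\le\alpha\le r+o(r-1)$ and $V=o(\sqrt\mu)$. Moreover, either \textup{(I)} $Y\to\infty$, or \textup{(II)} $Y\to0$ and $V\sqrt\mu=o(Y)$.
\end{assumption}

\begin{obs}\label{obs}
Under Assumption~\ref{ass}, $\mu\to\infty$, $Y\le(1+o(1))\mu$, and eventually $\alpha z^2\le1-\epsilon/2$. If $\epsilon<\beta$, then eventually $\alpha\le1+2\epsilon$ and $Y\ge c(1+V)\sqrt\mu$. In particular there are no short pairs in case \textup{(II)}.
\end{obs}
\begin{proof}
Since $\xi$ is a non-constant integer variable, $N\sigma^2\ge1/2$. So $1/(2r^2)\le V\mu=o(\mu^{3/2})$, while $\mu\ge N/2$ if $r\ge2$. Hence $\mu\to\infty$. Let $\epsilon<\beta$. If $\alpha-1\le(r-1)/2$, then $|s_N|\ge\mu/2$. Otherwise $\E(\xi-1)(\xi-2)\ge0$ gives $\sigma^2\ge(\alpha-1)(2-\alpha)$, so $V\ge c$. The other claims follow from $1-\epsilon\le\alpha z\le1+o(\epsilon)$.
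\end{proof}

In case (I) put $m_*=\delta^2Y$. In case (II) let $m_*\le\mu$ be any even sequence tending to infinity. In both cases
\begin{equation}\label{scales}
Y=O(m_*),\qquad m_*\le\mu,\qquad (1+V)^2=o(m_*).
\end{equation}
Let $\mm$ be the first time at which $m\le m_*$ or $|s_m|>Y/\delta^2$. Let $\mathcal M$ be the martingale with $\mathcal M_N=0$ and increments $2h_eh_f-\E_m[2h_eh_f]$, stopped at $\mm$ or when $K$ ceases to be defined.

\begin{prop}\label{flow}
Under Assumption~\ref{ass}, with high probability $K$ is defined up to and including time $\mm$. Uniformly in $m\ge\mm$,
\begin{gather}
H_m=\Op(V\hat m+Y^2/m_*),\qquad \Lambda_m=\Op\bigl((1+V)^{1/3}m^{1/3}\bigr),\label{apriori}\\
s_m=s_N+\mathcal M_m+\sum_{k>m}\frac{2s_k^2}{k(k-1)}+\op(Y).\label{dec}
\end{gather}
If $m_1$ is a deterministic time with $V^2\hat m_1=o(Y^2)$, then $\max_{m\le m_1}|\mathcal M_m-\mathcal M_{m_1}|=\op(Y)$.
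\end{prop}

Proposition~\ref{flow} is proved in Section~\ref{sec:exp}.

\begin{prop}\label{sign}
Under Assumption~\ref{ass}, let $m_1$ be as above, with $m_1=N$ in case \textup{(II)}. Consider the event that $m_1\ge\mm$, that $\delta Y\le|s_{m_1}|\le Y/\delta$, and that exactly one of the inequalities $\lambda_1(\G)<r$ and $s_{m_1}<0$ holds. Its probability is at most $C(\beta+\delta)+o(1)$, with $C$ absolute.
\end{prop}

Proposition~\ref{sign} is proved in Section~\ref{sec:end}.

\begin{proof}[Proof of Theorem~\ref{main} given Proposition~\ref{sign}]
If $\alpha<1$, identify pairs of vertices of degree one until $\alpha=1$. This is possible because each identification raises the even integer $\sum d_v(d_v-2)$ by $2$. It does not decrease $\lambda_1$. It preserves $N$ and $\E\xi(\xi-1)$, so the final value of $\sigma^2=\E\xi(\xi-1)+\alpha-\alpha^2$ is at most the initial one. We may therefore assume $\alpha\ge1$. We may also assume $\sigma>0$, since $\lambda_1=\alpha$ for regular graphs.

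If the theorem fails, there are degree sequences and numbers $t\to\infty$ for which a deviation larger than $tw$, in one fixed direction, has probability bounded away from zero. Necessarily $N\to\infty$. We may pass to subsequences and make $t$ grow more slowly. Put $r=\alpha\pm tw$, according to the direction. A downward deviation requires $tw<\alpha-1$, so in that case we may assume $tw=o(\alpha-1)$.

In both cases $|s_N|\le\mu$ and
\[
\sigma^4/N=w^2\max(\alpha(\alpha-1),w)\le2w^2r(r-1).
\]
Hence $V^2\mu\le2s_N^2/t^2$. So $V=o(\sqrt\mu)$, $V\sqrt\mu=o(Y)$ and $Y\sim|s_N|=Ntw/r$. If $Nw/\alpha$ is bounded below, then $Y\to\infty$. Otherwise we can arrange that $Y\to0$. Thus Proposition~\ref{sign} applies with $m_1=N$, and the deviation has probability at most $C(\beta+\delta)+o(1)$. As $\beta$ and $\delta$ are arbitrary, this is a contradiction.
\end{proof}

From now on Assumption~\ref{ass} is in force. Constants $C$ are absolute, except in Sections~\ref{sec:exp} and~\ref{sec:clt}, where they may depend on the fixed parameters.

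\section{Local analysis}
\subsection{The walk matrix}
The results of this subsection are deterministic.

\begin{lemma}\label{schur}
Let $M$ be the permutation matrix of a perfect matching on a set $U$ of free half-edges, and let $\Gamma'$ be $\Gamma_m$ with these edges added. Then $\lambda_1(\Gamma')<r$ if and only if $\rho(MK_{UU})<1$. In that case, with $\Omega=(M-K_{UU})^{-1}$, the new quantities on the remaining half-edges are
\[
K'=K+K_{\cdot U}\Omega K_{U\cdot},\qquad h'=h+K_{\cdot U}\Omega h_U,\qquad s'=s+h_U^{\mathsf T}\Omega h_U.
\]
\end{lemma}
\begin{proof}
We have $\lambda_1(\Gamma')<r$ exactly when the sum of $z^{\text{length}}$ over its non-backtracking walks is finite. Cut a walk at its new edges. The pieces between consecutive new edges are exactly the walks counted by $K$, and the first and last pieces have finite total weight. So the sum is finite if and only if $\sum_j(MK_{UU})^jM$ converges. This series is $\Omega$, which gives the formula for $K'$. The other two formulas follow by summing entries, using $g_U-K_{UU}\one=h_U+\Omega^{-1}\one$.
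\end{proof}

The next lemma says that the diagonal of $K$ controls the contribution of all walks other than a shortest one. Put $\pi_{ab}=\sqrt{K_{aa}K_{bb}}$. The matrix $(\pi_{ab})$ has norm $D$.

\begin{lemma}\label{det}
For all $a,b$,
\begin{equation}\label{entry}
0\le K_{ab}-T_{ab}\le\sqrt{\min(K_{aa},K_{bb})}+\pi_{ab}.
\end{equation}
Consequently $K_{ab}^2\le4K_{ab}+4\pi_{ab}^2$, and
\[
\|K\|\le C\Lambda,\qquad F\le\Theta+C\Lambda^2,\qquad \Theta\le S.
\]
\end{lemma}
\begin{proof}
Let $\mathcal G(u,v)$ be the sum of $z^{\text{length}}$ over all non-backtracking walks from $u$ to $v$ in $\Gamma_m$. Let $A$ and $\mathrm{Deg}$ be the adjacency and degree matrices of $\Gamma_m$, with loops counted twice. The usual recursion for these walks gives $L\mathcal G=(1-z^2)I$, where
\[
L=I-zA+z^2(\mathrm{Deg}-I).
\]
The matrix $L$ has nonpositive off-diagonal entries and a nonnegative inverse. Every principal submatrix of such a matrix also has a nonnegative inverse \cite[Ch.~6]{BP}.

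Let $\varphi(x)=z^{\dist(u,x)}$. At a vertex $x\ne u$ in the component of $u$, one edge leads to a vertex with value $\varphi(x)/z$, and the others lead to values at least $z\varphi(x)$. So $L\varphi\le0$ away from $u$. Similarly $L\varphi(u)\le1-z^2$. Thus $\psi=\mathcal G(\cdot,u)-\varphi$ satisfies $L\psi\ge0$. The function $\psi-\psi(v)\mathcal G(\cdot,v)/\mathcal G(v,v)$ vanishes at $v$, and its image under $L$ is nonnegative away from $v$. It is therefore nonnegative. Evaluating at $u$ gives
\[
\bigl(\mathcal G(u,v)-z^{\dist(u,v)}\bigr)\mathcal G(u,v)\le(\mathcal G(u,u)-1)\,\mathcal G(v,v).
\]
For $a\ne b$ this says $(K_{ab}-T_{ab})K_{ab}\le K_{aa}(z+K_{bb})$. By symmetry \eqref{entry} follows; it is trivial for $a=b$.

In particular $K_{ab}\le2+2\pi_{ab}$, which gives the bound on $K_{ab}^2$. If $x\ge0$ is a unit Perron vector of $K$, then $\|K\|\le2\|x\|_1^2+2D$ and $\|K\|\,\|x\|_1=\langle g,x\rangle\le\|g\|$. Hence $\|K\|\le C\Lambda$. Finally $T_{ab}^2\le K_{ab}$, and
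\[
F-\Theta\le2\sum_{a,b}K_{ab}\bigl(\sqrt{K_{aa}}+\pi_{ab}\bigr)\le2\|g\|\sqrt D+2\|K\|D\le C\Lambda^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{triple}
For distinct $a,e,f$ we have $K_{af}\ge T_{ef}K_{ae}$ and $K_{ee}\ge T_{ef}^2K_{ff}$. Moreover,
\[
\sum_{a,e,f\text{ distinct}}K_{ae}K_{af}\le C(H+|s|+\hat m+D).
\]
\end{lemma}
\begin{proof}
Append a shortest path from $e$ to $f$ to a walk, or conjugate a closed walk by it, and then cancel backtracks. Both operations are injective, which proves the first two inequalities.

The sum is at most $\|g\|^2\le2m+2H$. It remains to prove the bound with $\mu$ in place of $\hat m$. In each component with at least two free half-edges, order them cyclically along a tour of a spanning tree, and let $a^+$ be the successor of $a$. The tours have total length at most $N-m$, so
\[
\sum_a(1-T_{aa^+})\le\epsilon\sum_a(1+\dist(a,a^+))\le\mu.
\]
Such an $a$ contributes at most $g_a^2-T_{aa^+}^2\le g_a^2-1+2(1-T_{aa^+})$. Any other $a$ has $g_a=K_{aa}$ and contributes $0\le g_a^2-1+2h_a^2+2K_{aa}$. Now use $\sum_a(g_a^2-1)=H+2s$.
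\end{proof}

\subsection{Paths and short cycles}
We count paths as in \cite{Jan10}. At most $N/2$ vertices have degree at least two. By Maclaurin's inequality, the number of sequences of $k$ distinct vertices, each with an ordered pair of distinct half-edges, is at most
\begin{equation}\label{mac}
\alpha^kN(N-2)\cdots(N-2k+2).
\end{equation}
Let $\tau_m=1-T_{ef}$ if the pair drawn at time $m$ is short, and $\tau_m=0$ otherwise.

\begin{lemma}\label{first}
We have $\E\Theta_m\le2m^2/\mu$ for $m\ge4$, and $\E\sum_m\tau_m\le C$.
\end{lemma}
\begin{proof}
The probability that, at time $m$, two given half-edges are free and $k$ given disjoint pairs of other half-edges have been joined is
\[
\frac{m(m-1)}{N(N-1)}\prod_{i=0}^{k-1}\frac{N-m-2i}{(N-2-2i)(N-3-2i)}.
\]
By \eqref{mac}, the expected number of paths of length $k$ between ordered pairs of free half-edges is at most $\alpha^{k+1}m^2/N$. Multiply by $z^{2k+2}$ and sum, using $\alpha z^2\le1-\epsilon/2$.

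A short pair is the last exposed edge of a cycle of some length $\ell\le2\beta/\epsilon=o(N)$, and $\tau_m=1-z^\ell\le\ell\epsilon$. By \eqref{mac} and $\alpha\le1+2\epsilon$, the expected number of cycles of such a length $\ell$ is at most $C/\ell$. Summing over $\ell$ gives the second claim.
\end{proof}

The next lemma shows that discarding the short pairs is harmless.

\begin{lemma}\label{core}
Suppose that $\epsilon<\beta$. With probability at least $1-C\beta-o(1)$, every cycle of $\G$ of length at most $2\beta/\epsilon$ is the only cycle in its component.
\end{lemma}
\begin{proof}
Here we use a different exposure. While some vertex has exactly one remaining half-edge, reveal its partner and delete both half-edges. What is left is the $2$-core. Given the history, it is a configuration model.

Let $m$ be the number of remaining half-edges. In terms of the remaining degrees, put $A=\sum d(d-1)/(m-1)$ and $Z=\sum d(d-1)(d-2)$. If the partner has excess degree $j$, the two sums decrease by $2j$ and $3j(j-1)$. Conditionally, $\E j=A$ and $\E j(j-1)=Z/(m-1)$. So for $m\ge4$, the process $Z/m^{3/2}$ is a supermartingale, and $A$ is a martingale whose increments have conditional variance
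\[
4(m-3)^{-2}\bigl(Z/(m-1)+A-A^2\bigr).
\]
Initially $1\le A\le1+3\epsilon$ and $Z=N(\sigma^2+\alpha^2-\alpha)\le C(1+V)\mu=o(\mu^{3/2})$. Hence there is a deterministic $m_2$ with $\epsilon m_2\to\infty$ such that, with high probability, $Z\le\epsilon m\sqrt{m/m_2}$ throughout.

Stop when this bound fails, or $m<m_2$, or $A$ has moved by more than $\epsilon$. The accumulated variance of $A$ is at most $C\epsilon/m_2=o(\epsilon^2)$. So with high probability $A\le1+5\epsilon$ as long as $m\ge m_2$. If $m<m_2$, then $\sum d(d-2)\le Z\le\epsilon m$. Either way, the core has mean excess degree at most $1+5\epsilon$, or is empty.

In such a core, $\sum_{d\ge3}d(d-1)\le10\epsilon m$. If this sum is nonzero, then $m\ge0.6/\epsilon$, so $2\beta/\epsilon\le m/4$. For $\ell\le2\beta/\epsilon$, \eqref{mac} bounds the expected number of $\ell$-cycles through a vertex of core degree at least $3$ by
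\[
10\epsilon(1+5\epsilon)^\ell\frac{m^2}{(m-2\ell)^2}\le C\epsilon.
\]
Summing over $\ell$ finishes the proof.
\end{proof}

\section{Matrix expansion}\label{sec:exp}
\subsection{One step of the exposure}
Primes denote values after the pair $(e,f)$ has been drawn. Let $k_e,k_f$ be the corresponding columns of $K$, restricted to the other free half-edges. On those half-edges put
\[
\tilde h=h+h_fk_e+h_ek_f.
\]
Call the pair \emph{bad} if $\pi_{ef}>\beta^2/16$, and let $\E_m^*$ be conditional expectation restricted to pairs that are not bad. Put
\[
q_m=1-\frac2m+\frac{2\Theta}{m(m-1)},\qquad \gamma_m=\frac{|s|+\Lambda\sqrt m}{m^2}.
\]

\begin{lemma}\label{step}
Suppose that $m\ge4$, $S=O(m)$ and $\Lambda\le\sqrt m$. The pair is bad with probability at most $C\Lambda^2/m^2$. If it is not bad, then $K'$ is defined. Moreover,
\begin{align}
\E_m\|\tilde h\|^2&\le(q_m+C\gamma_m)H+Cs^2/m^2,\label{a}\\
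\E_m^*\|h'-\tilde h\|&\le C\gamma_m\sqrt H+C\E_m\tau_m,\label{b}\\
\E_m^*|s'-s-2h_eh_f|&\le C\frac{\Lambda H+\one_{\epsilon<\beta}\|g\|\sqrt H}{m^2}+C\E_m\tau_m,\label{c}\\
\E_m^*D'&\le\Bigl(1-\frac2m+\frac{3\Theta}{m(m-1)}+C\gamma_m\Bigr)D+C\frac{H+|s|+\hat m}{m^2}.\label{d}
\end{align}
\end{lemma}
\begin{proof}
The first claim is Markov's inequality for $\pi_{ef}^2$. By Lemma~\ref{det}, $F\le Cm$. Expanding the square and summing over $e\ne f$ gives
\[
\E_m\|\tilde h\|^2\le\Bigl(1-\frac2m\Bigr)H+\frac{2FH+2\|K\|^2H+4\sum_{a\ne e}h_aK_{ae}(s-h_a-h_e)}{m(m-1)}.
\]
The last sum equals
\[
s\Bigl(H+s-\sum_ah_aK_{aa}\Bigr)-\frac12\sum_{a\ne e}K_{ae}(h_a+h_e)^2.
\]
Since $|s|\le\sqrt{mH}$, it is at most $|s|H+s^2+\sqrt mDH$. Lemma~\ref{det} now gives \eqref{a}.

\emph{Pairs that are neither bad nor short.} By \eqref{entry}, $K_{ef}+\pi_{ef}\le T_{ef}+\beta/2\le1-\beta/2$. The left side is the spectral radius in Lemma~\ref{schur}. So that lemma applies, with
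\begin{equation}\label{omega}
\Omega=\frac1{(1-K_{ef})^2-\pi_{ef}^2}\begin{pmatrix}K_{ff}&1-K_{ef}\\1-K_{ef}&K_{ee}\end{pmatrix}.
\end{equation}
Thus $0\le\Omega_{ef}-1\le C(K_{ef}+\pi_{ef})$ and $\Omega_{ee}\le CK_{ff}$. Up to the terms obtained by exchanging $e$ and $f$,
\begin{align*}
\|h'-\tilde h\|&\le C\|k_e\|\bigl((K_{ef}+\pi_{ef})|h_f|+K_{ff}|h_e|\bigr),\\
|s'-s-2h_eh_f|&\le C|h_e|\bigl((K_{ef}+\pi_{ef})|h_f|+K_{ff}|h_e|\bigr).
\end{align*}
The sums of the right sides over $e,f$ are at most $C\Lambda\sqrt{FH}$ and $C\Lambda H$, as required for \eqref{b} and \eqref{c}.

The prefactor in \eqref{omega} is bounded, and is at most $3/2$ when $T_{ef}\le1/10$. So it is at most $3/2+CT_{ef}^2$. By Lemma~\ref{triple}, $T_{ef}K_{ff}\le\pi_{ef}\le1$ and $T_{ef}\|k_e\|^2\le\langle k_e,k_f\rangle$. Therefore
\[
D'\le D-K_{ee}-K_{ff}+\tfrac32\bigl(K_{ff}\|k_e\|^2+K_{ee}\|k_f\|^2\bigr)+C\langle k_e,k_f\rangle.
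\]
This holds trivially for short pairs too, and the right side is always nonnegative. Averaging it and using Lemmas~\ref{det} and~\ref{triple} gives \eqref{d}.

\emph{Short pairs.} Now $K'$ is a restriction of $K$, so $h'=h-k_e-k_f$. We have
\[
\|k_e\|_1+K_{ee}+(K_{ef}-T_{ef})=h_e+\tau_m,
\]
and the three terms on the left are nonnegative. Hence $\|k_e\|$, $\|k_f\|$ and $|s'-s|$ are at most $C(|h_e|+|h_f|+\tau_m)$. The indicator of a short pair is at most $2K_{ef}$. So the sums of $|h_e|$, $|h_eh_f|$ and $\|k_e\||h_f|$ over short pairs are at most $2\|g\|\sqrt H$, $C\Lambda H$ and $C\Lambda\sqrt{FH}$ respectively. Since $\|g\|\le\Lambda\sqrt m$, this completes the proof of \eqref{b} and \eqref{c}.
\end{proof}

\subsection{Proof of Proposition~\ref{flow}}
We use the almost-supermartingale device of Robbins and Siegmund \cite{RS}.

\begin{lemma}\label{rs}
Let $X_m,a_m,b_m\ge0$ be adapted, with $X_N$ deterministic and $\E_mX_{m-2}\le(1+a_m)X_m+b_m$ before a stopping time. If $\sum a_m=\Op(1)$ and $X_N+\sum b_m=\Op(y)$, then $\max X_m=\Op(y)$, including the value at the stopping time. The same holds with $\op(y)$.
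\end{lemma}
\begin{proof}
Stop before the step in which $\sum a_m$ would exceed $A$ or $\sum b_m$ would exceed $B$. Then
\[
\Bigl(X_m+B-\sum_{k>m}b_k\Bigr)\prod_{k>m}(1+a_k)^{-1}
\]
is a nonnegative supermartingale. Apply the maximal inequality.
\end{proof}

By \eqref{scales}, we can choose $\omega\to\infty$ with $\omega^6(1+V)^2=o(m_*)$. Stop the exposure at $\mm$, or earlier if $\Lambda_m>\omega(1+V)^{1/3}m^{1/3}$. Also stop if a bad pair is drawn, and then set the quantities being estimated to zero. Lemma~\ref{step} applies before the stop, and there
\[
\sum\frac{\Lambda_m}{m^{3/2}}=o(1),\qquad \sum\frac{\Lambda_m^2}{m^2}=o(1),\qquad \sum\gamma_m=O(1).
\]
So with high probability no bad pair is drawn. Put $a_m=\gamma_m+\one_{m\le2\mu}\Theta_m/m^2$. By Lemma~\ref{first}, $\sum a_m=\Op(1)$.

\emph{The bound on $H$.} Let $\bar H_m=V\hat m+Y^2/m_*$. For $m>2\mu$ we have $\bar H_{m-2}=\bar H_m$, and $q_m\le1+C\gamma_m$ because $\Theta\le m+s$. For $m\le2\mu$ we have $\bar H_{m-2}\ge(1-2/m)\bar H_m$. Put $X_m=(1+H_m/\bar H_m)^{1/2}$. By \eqref{a}, \eqref{b}, the triangle inequality and Jensen's inequality,
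\begin{equation}\label{X}
\E_m^*X_{m-2}\le(1+Ca_m)X_m+\frac{Cs_m^2}{m^2\bar H_m}+\frac{C\E_m\tau_m}{\sqrt{\bar H_m}}.
\end{equation}
The second term is at most $Cm_*/m^2$. The third vanishes in case (II), and $\bar H_m\ge1$ in case (I). Since $X_N\le\sqrt2$, Lemmas~\ref{first} and~\ref{rs} give $H_m=\Op(\bar H_m)$ uniformly. In particular,
\[
H_m+|s_m|=\Op((1+V)\hat m)\quad\text{before the stop},\qquad \|g\|^2=\Op((1+V)m).
\]

\emph{The bound on $\Lambda$.} Let $\bar D_m=\hat m^{5/6}m^{-1/2}$. The ratio $\bar D_{m-2}/\bar D_m$ is at least $1+1/m$ for $m>2\mu$, and is always at least $1-2/m$. So \eqref{d} and $\Theta\le m+s$ give
\[
\E_m^*\frac{D_{m-2}}{\bar D_{m-2}}\le(1+Ca_m)\frac{D_m}{\bar D_m}+C\frac{H_m+|s_m|+\hat m}{m^2\bar D_m}.
\]
The last terms sum to $\Op((1+V)m_*^{-1/3})$, and $D_N=0$. By Lemma~\ref{rs} and \eqref{scales},
\[
D_m=\Op\bigl((1+V)(m/m_*)^{1/3}\bigr)=\op\bigl((1+V)^{1/3}m^{1/3}\bigr).
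\]
This proves \eqref{apriori} up to and including the stop. As $\omega\to\infty$, with high probability the stop is at $\mm$.

\emph{The expansion of $s$.} We have
\[
\E_m[2h_eh_f]=\frac{2(s^2-H)}{m(m-1)}.
\]
By \eqref{apriori} and \eqref{scales},
\[
\sum\frac{\Lambda_mH_m}{m^2}=\Op\Bigl((1+V)^{1/3}\bigl(V\mu^{1/3}+Y^2m_*^{-5/3}\bigr)\Bigr)=\op(Y).
\]
The remaining terms of \eqref{c} occur only if $\epsilon<\beta$. They sum to $\Op((1+V)\log\mu)$, which is $\op(Y)$ by Observation~\ref{obs}. Lemma~\ref{rs}, applied to the accumulated absolute error, proves \eqref{dec}.

Finally, the conditional variances of the increments of $\mathcal M$ from time $m_1$ on sum to at most
\begin{equation}\label{qv}
\sum_{\mm<m\le m_1}\frac{4H_m^2}{m(m-1)}=\Op(V^2\hat m_1+Y^4/m_*^3),
\end{equation}
uniformly in $m_1$. If $V^2\hat m_1=o(Y^2)$, this is $\op(Y^2)$. Apply Lemma~\ref{rs} to $(\mathcal M_m-\mathcal M_{m_1})^2$. \qed

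\section{Completing the matching}\label{sec:end}
Let $K$ be a fixed walk matrix on $m$ half-edges, and let $M$ be the matrix of a uniform perfect matching of them. We compare $\rho(MK)$ with $1$ in three situations.

\subsection{Small row sums}
\begin{lemma}\label{small}
$\PP(\rho(MK)\ge1)\le C\bigl(S/m+D/m^{1/2}+\|g\|/m^{3/4}\bigr)$.
\end{lemma}
\begin{proof}
In this proof, define $g,S,F$ from the off-diagonal entries only. Let
\[
\Phi=S/m+D/m^{1/2}+\|g\|/m^{3/4},
\]
and suppose that $\Phi\le1$. By Lemma~\ref{det}, $F\le4S+4D^2\le8\Phi m$. Add one uniform pair, without discarding it. Outside an event of probability $C\Phi/m$, we have $K_{ef},\pi_{ef}\le1/4$. Then \eqref{omega} gives, entrywise,
\[
K'\le K+2(k_ek_f^{\mathsf T}+k_fk_e^{\mathsf T})+2(K_{ff}k_ek_e^{\mathsf T}+K_{ee}k_fk_f^{\mathsf T}).
\]
Let $m\ge4$ and $\theta=1-2/m$. One given index survives with probability $\theta$, and two survive with probability at most $\theta^2$. Restricting expectations to the good event,
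\[
\E S'\le\theta^2S+C\frac{S^2+D\|g\|^2}{m^2},\qquad \E D'\le\theta D+C\frac{\|g\|^2+DF}{m^2}.
\]
Let $g^-\le g$ be the vector of off-diagonal row sums of the restriction of $K$. Each term of $\|g\|^2$ involves at least two indices, so $\E\|g^-\|^2\le\theta^2\|g\|^2$. Expanding the square,
\[
\E\|g^-+2g_fk_e+2g_ek_f\|^2\le\bigl(\theta^2+C(S+F)/m^2\bigr)\|g\|^2.
\]
Also $\E[K_{ff}g_e\|k_e\|]\le CD\sqrt F\|g\|/m^2$. Hence $\E\|g'\|\le(\theta+C\Phi/m)\|g\|$. Together these bounds give
\[
\E\Phi'\le(\theta^{1/4}+C\Phi/m)\Phi\le\Bigl(1-\frac1{4m}\Bigr)\Phi
\]
whenever $\Phi$ is at most a small absolute constant $\Phi_0$.

Take $C_1\ge\max(4C,1/\Phi_0)$. We show by induction on $m$ that the probability is at most $C_1\Phi$. This is clear if $\Phi>\Phi_0$ or $m=2$. Otherwise, by Lemma~\ref{schur}, it is at most $C\Phi/m+C_1\E\Phi'\le C_1\Phi$.
\end{proof}

\subsection{Large row sums}
\begin{lemma}\label{large}
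If $m\to\infty$, $\Lambda=o(\sqrt m)$ and $S\ge(1-o(1))m/\delta$, then $\PP(\rho(MK)<1)\le C\delta+o(1)$.
\end{lemma}
\begin{proof}
Multiply $K$ by $4m/S<1$. By Lemma~\ref{det}, the rescaled matrix has
\[
S=4m,\quad F\le(16\delta+o(1))m,\quad D=o(\sqrt m),\quad \|g\|^2=o(m^{3/2}).
\]
Generate $M$ from a uniform partition into sets $U_1,U_2$ of size $k=m/2$ and a uniform bijection between them. Then $MK$ has a principal submatrix $PA$, where $A=K_{U_1U_2}$ and $P$ is a uniform permutation matrix. It suffices to show that $\det(I-PA)<0$.

Let $x=\one_{U_1}-\one_{U_2}$. For distinct indices, $\E x_ax_b=-1/(m-1)$ and $\E x_ax_bx_cx_d=3/((m-1)(m-3))$. Therefore
\[
\E(x^{\mathsf T}Kx-D)^2\le C(F+\|g\|^2/m+S^2/m^2)=O(m).
\]
So $y=\one^{\mathsf T}A\one/k=(S-x^{\mathsf T}Kx)/(4k)=2+\op(1)$.

Condition on the partition. In an orthonormal basis starting with $\one/\sqrt k$, write
\[
P=\begin{pmatrix}1&0\\0&P_0\end{pmatrix},\qquad A=\begin{pmatrix}y&u^{\mathsf T}\\v&A_0\end{pmatrix}.
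\]
Then $\det(I-PA)=(1-y)\det(I-P_0A_1)$, where $A_1=A_0+vu^{\mathsf T}/(1-y)$. Since $\|u\|\|v\|\le\|g\|^2/k=o(\sqrt m)$, with high probability $\|A_1\|_F^2\le33\delta(k-1)$.

We have $\det(I-P_0A_1)=\sum_j(-1)^j\tr(\wedge^jP_0\,\wedge^jA_1)$. The exterior powers of the standard representation of the symmetric group are absolutely irreducible and pairwise non-isomorphic \cite[Prop.~3.12, Ex.~4.6]{FH}. By Schur orthogonality, and Maclaurin's inequality for the squared singular values of $A_1$,
\[
\E\bigl(\det(I-P_0A_1)-1\bigr)^2=\sum_{j=1}^{k-1}\frac{\|\wedge^jA_1\|_F^2}{\binom{k-1}j}\le\sum_{j\ge1}(33\delta)^j\le C\delta.
\]
Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Row sums close to one}
This case is needed only for almost regular degree sequences.

\begin{lemma}\label{near}
For every sufficiently large even $m$ there is $c(m,\delta)\in(0,1]$ with the following property. If $F,D^2\le\delta m$ and $0<H\le c(m,\delta)|s|$, then $\rho(MK)-1$ has the sign of $s$ with probability at least $1-C\delta$.
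\end{lemma}
\begin{proof}
First let $K$ be any symmetric doubly stochastic matrix with $F,D^2\le\delta m$. We claim that $MK$ is irreducible with probability at least $1-C\delta$.

Call the components of the support graph of $K$ \emph{classes}. Each contributes an eigenvalue $1$, so there are at most $F$ classes, and at most $D$ of them are singletons. A given set of even size $k\le m/2$ is preserved by $M$ with probability at most $(k/m)^{k/2}$. For $0<x\le1$, there are at most $x^{-k}\exp(Dx+Fx^2)$ unions of classes of size $k$. For $k\le\delta m$ take $x=\sqrt{k/(\delta m)}$, and for larger $k$ bound the number of unions by $2^{\delta m}$. Thus $M$ preserves a nontrivial union of classes with probability at most
\[
\sum_{k=2,4,\dots}(e^4\delta)^{k/2}+(4\delta)^{\delta m/2}\le C\delta.
\]

Suppose that it preserves none, but that $MK$ is reducible. Then $MK\one_U=\one_U$ for some nontrivial set $U$. So $K\one_U=M\one_U=\one_{U'}$ for some $U'$ of the same size. As $K$ is a symmetric contraction, also $K\one_{U'}=\one_U$. The vector $\one_U+\one_{U'}$ is fixed by $K$ and $M$, so it is constant, and $U'$ is the complement of $U$. Hence $U$ is one side of a bipartition of each class. There are at most $2^{\delta m}$ such sets, and each is matched to its complement with probability at most $(m+1)2^{-m/2}$. This proves the claim.

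Now fix $m$ and consider a sequence of matrices with $F,D^2\le\delta m$ and $H/|s|\to0$. Since $|s|\le\sqrt{mH}$, we have $H\to0$. Along a subsequence, $K$ converges to a matrix $K_\infty$ covered by the claim. Fix $M$ with $MK_\infty$ irreducible. Let $\rho=\rho(MK)$, and let $x$ be the left Perron vector with average $1$. Then $|\rho-1|\le\sqrt H$ and
\[
(KM-\rho I)(x-\one)=(\rho-1)\one-h.
\]
As $K_\infty M-I$ is injective on $\one^\perp$, we get $\|x-\one\|=O(\sqrt H)$. Therefore $m(\rho-1)=x^{\mathsf T}Mh=s+O(H)$, which eventually has the sign of $s$. There are finitely many $M$, so the lemma follows by compactness.
\end{proof}

\subsection{Proof of Proposition~\ref{sign}}
At time $\mm$, add all the remaining edges to $\Gamma_\mm$. The result is $\G$ with the discarded edges removed. By Lemma~\ref{core}, outside an event of probability $C\beta+o(1)$, their removal does not change $\max(\lambda_1,1)$. By Lemma~\ref{schur}, it then suffices to compare $\rho(MK)$ with $1$ at time $\mm$. Note that $\Lambda_\mm=\op(\sqrt\mm)$, by \eqref{scales} and \eqref{apriori}.

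\emph{Case \textup{(II)}.} Let $m_*$ grow so slowly that $m_*/\sqrt\mu+Y=o(c(m_*,\delta))$. By Proposition~\ref{flow}, $s_m=(1+\op(1))s_N$ uniformly. So $\mm=m_*$ with high probability, and at that time $H/|s|=\Op(m_*/\sqrt\mu+Y)$. Lemmas~\ref{det} and~\ref{first} give $F+D^2=\op(m_*)$. Apply Lemma~\ref{near}.

\emph{Case \textup{(I)}.} Work on the event that $m_1\ge\mm$ and $\delta Y\le|s_{m_1}|\le Y/\delta$. We claim that, uniformly for $m_1\ge m\ge\mm$,
\begin{equation}\label{cons}
\frac1{s_m}+\frac1m=\frac1{s_{m_1}}+\frac1{m_1}+\op(1/Y).
\end{equation}
Put $\bar s_m=s_{m_1}+\sum_{m<k\le m_1}2s_k^2/(k(k-1))$. Its increments are nonnegative and bounded, and $s_m=\bar s_m+\op(Y)$ by Proposition~\ref{flow}. While $|\bar s_m|\ge\delta^2Y/4$, one step changes $1/\bar s_m$ by $-(2+\op(1))/m^2$ and changes $1/m$ by $(2+o(1))/m^2$. This proves \eqref{cons} up to the first failure of that inequality. But \eqref{cons} then gives $|1/\bar s_m|<2/(\delta^2Y)$, so with high probability there is no failure. In particular $\bar s$ keeps its sign.

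Multiplying \eqref{cons} by $s_\mm=\Op(Y)$ gives
\[
\frac{S_\mm}{\mm}=\frac{s_\mm}{s_{m_1}}\cdot\frac{S_{m_1}}{m_1}+\op(1).
\]
If $s_{m_1}<0$, then $\bar s$ stays in $[-Y/\delta,0)$, so $|s_\mm|\le\mm\le\delta^2Y$. Hence $S_\mm/\mm\le\delta+\op(1)$, and Lemma~\ref{small} applies. If $s_{m_1}>0$, then either $s_\mm>Y/\delta^2$, or $\mm\le\delta^2Y$ and $s_\mm\ge\delta Y-\op(Y)$. In both cases $S_\mm/\mm\ge1/\delta-\op(1)$, and Lemma~\ref{large} applies. \qed

\section{Fluctuations}\label{sec:clt}
Assume the hypotheses of Theorem~\ref{clt}. Fix $t\in\mathbb R$ and $\beta\le1/32$, and put $r=\alpha+tw$. Then
\[
V\sqrt\mu\sim Nw/\alpha,\qquad V/\sqrt\mu\sim w/(\alpha-1)\to0,\qquad s_N=-(t+o(1))V\sqrt\mu.
\]
Put $W=V\mu=N\sigma^2/r^2\ge cN$. We are in case (I), with $Y\asymp V\sqrt\mu$ and $V^2\ll Y\ll\mu$. By \eqref{apriori}, $H$ and $\|g\|^2$ are uniformly $\Op(W)$. Since $r^2Y\asymp N\alpha w$, condition \eqref{lind} lets us choose $R$ with $V\ll R\ll\sqrt Y$ such that
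\begin{equation}\label{init}
\sum_ah_a^2\min(1,|h_a|/R)=o(W)\quad\text{at time }N.
\end{equation}

\subsection{The variance of the row sums}
\begin{lemma}\label{profile}
Fix $\eta>0$ and let $p_m=m/(\mu+zm)$. Uniformly in $m\ge\max(\eta\mu,\mm)$,
\[
H_m=(p_m+\op(1))W,\qquad \sum_ah_a^2\,\one_{|h_a|>R}=\op(W).
\]
\end{lemma}
\begin{proof}
All sums over time are taken in the stated range, where $\sum\gamma_m=\op(1)$.

\emph{Step 1: the factors $q_m$.} Run the exposure with $r^2$ and $2\beta-\beta^2$ in place of $r$ and $\beta$, and mark its quantities with $\dagger$. The subgraphs $\Gamma_m$ are unchanged. Since $T_{ab}^2\le K^\dagger_{ab}\le K_{ab}^2$, Lemma~\ref{det} gives $\Theta=S^\dagger+O(\Lambda^2)$. We have $s_N^\dagger=zs_N-\mu\sim-\mu$, $V^\dagger\le V$ and $\mu\le\mu^\dagger\le2\mu$. So $Y^\dagger\sim\mu$, and \eqref{cons} applies with $m_1=N$ and a sufficiently small $\delta^\dagger$. It gives
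\[
1/s_m^\dagger=-1/m-z/\mu+\op(1/\mu).
\]
Hence $\Theta_m=m-\mu p_m+\op(\mu)+O(\Lambda_m^2)$. As $p_N=1$ and $\frac{d}{dm}\log p_m=\mu p_m/m^2$, we obtain
\[
\Pi_m:=\prod_{k>m}q_k=(1+\op(1))p_m.
\]
Note that $\eta/(1+\eta)\le p_m\le1$.

\emph{Step 2: a lower bound.} Define $\chi$ by $\chi(0)=\chi'(0)=0$ and $\chi''(x)=2(1-|x|/R)_+$. Then $\chi(x)\le x^2$ and $|\chi'(x)|\le\min(2|x|,R)$. As $|x|$ grows, $\chi(x)$ increases and $\chi(x)/x^2$ decreases, so $\chi(K_{ae}x)\ge T_{ae}^2\chi(x)$. From $\chi''(x+u)\ge\chi''(u)-2\min(1,|x|/R)$ and $0\le\chi''\le2$, we get
\begin{multline*}
\chi(x+y_1+y_2)\ge\chi(x)+\chi'(x)(y_1+y_2)+\chi(y_1)+\chi(y_2)\\
-2|y_1y_2|-2\min(1,|x|/R)(y_1^2+y_2^2).
\end{multline*}
Let $\mathcal X=\sum_a\chi(h_a)$ and $\tilde{\mathcal X}=\sum_a\chi(\tilde h_a)$. Apply the inequality with $x=h_a$, $y_1=K_{ae}h_f$ and $y_2=K_{af}h_e$, and sum over distinct $a,e,f$.
\begin{itemize}
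\item The linear terms total $2\sum_{a\ne e}\chi'(h_a)K_{ae}(s-h_a-h_e)$, which is at most $C(|s|+R)\|g\|\sqrt H$ in absolute value.
\item The terms $\chi(y_1)+\chi(y_2)$ total at least $2\Theta\mathcal X-CR\|g\|\sqrt H$.
\item The two subtracted terms total at most $CH(\Lambda^2+\|g\|\sqrt H/R)$. Here we use $T_{ae}^2\le K_{ae}$ and $F-\Theta\le C\Lambda^2$.
\end{itemize}
Thus $\E_m\tilde{\mathcal X}\ge q_m\mathcal X-b_m$, where
\[
\sum b_m=\Op(W)\Bigl(\frac Y\mu+\frac VR+\sum\frac{\Lambda_m^2}{m^2}\Bigr)=\op(W).
\]
Next, $|\tilde{\mathcal X}-\mathcal X|\le R\bigl((1+g_f)|h_e|+(1+g_e)|h_f|\bigr)$. So the conditional variances of $\tilde{\mathcal X}$ sum to $\Op(R^2W^2/\mu)=\op(W^2)$. Finally, \eqref{b} gives $\sum\|h'-\tilde h\|=\op(\sqrt W)$, and hence $\sum|\mathcal X'-\tilde{\mathcal X}|=\op(W)$.

By \eqref{init}, $\mathcal X_N\sim H_N\sim W$. Sum the increments of $\mathcal X_m/\Pi_m$, and bound the martingale part by Lemma~\ref{rs}. This gives
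\begin{equation}\label{lower}
H_m\ge\mathcal X_m\ge(1-\op(1))\Pi_mW.
\end{equation}

\emph{Step 3: an upper bound.} Put $X_m=(1+H_m/(\Pi_mW))^{1/2}$. As in \eqref{X},
\[
\E_m^*X_{m-2}\le(1+C\gamma_m)X_m+b_m',\qquad \sum b_m'=\Op\Bigl(\frac{Y^2}{\mu W}+\frac1{\sqrt W}\Bigr)=\op(1).
\]
By the proof of Lemma~\ref{rs}, $X$ is uniformly within $\op(1)$ of a nonnegative supermartingale that starts at $\sqrt2+o(1)$. By \eqref{lower}, with high probability this supermartingale stays above $\sqrt2-o(1)$. Optional stopping at its first passage above any fixed level larger than $\sqrt2$ shows that this passage has probability $o(1)$. Hence $H_m\le(1+\op(1))\Pi_mW$.

This proves the first claim, and also that $H_m-\mathcal X_m=\op(W)$. The second claim follows, since $x^2-\chi(x)\ge x^2/3$ for $|x|\ge R$.
\end{proof}

\subsection{Proof of Theorem~\ref{clt}}
Choose an even $m_1$ with $Y\ll m_1\ll\mu$. If $\mathcal M$ stops before time $m_1$, continue it with independent centered Gaussian increments of variance $4W^2p_m^2/m^2$.

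By Lemma~\ref{profile}, the increment at a time $m\ge\eta\mu$ has conditional variance $(4+\op(1))W^2p_m^2/m^2$. The same lemma gives the conditional Lindeberg condition on the scale $Y$, because $|h_eh_f|\le R^2=o(Y)$ unless $|h_e|$ or $|h_f|$ exceeds $R$. By \eqref{qv}, the times $m\le\eta\mu$ contribute a variance $\Op(\eta V^2\mu)+\op(Y^2)$. Letting $\eta\to0$, the total conditional variance is
\[
(2+\op(1))W^2\int_0^N\frac{dm}{(\mu+zm)^2}=(2+\op(1))V^2\mu.
\]
A martingale array that satisfies the conditional Lindeberg condition, and whose total conditional variance converges in probability to a constant, is asymptotically normal with that variance \cite[Cor.~3.1]{HH}. So
\[
\mathcal M_{m_1}/(V\sqrt\mu)\Longrightarrow\mathcal N(0,2).
\]

For $m\ge\max(m_1,\mm)$, the sum in \eqref{dec} is $O(Y^2/m_1)=o(Y)$. The maximal inequality for $\mathcal M$ therefore gives $\PP(\mm>m_1)\le\delta+o(1)$. On the complementary event,
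\[
\frac{s_{m_1}}{V\sqrt\mu}=-t+\frac{\mathcal M_{m_1}}{V\sqrt\mu}+\op(1).
\]
By Proposition~\ref{sign},
\[
\bigl|\PP(\lambda_1(\G)<\alpha+tw)-\PP(\mathcal N(0,2)<t)\bigr|\le C_t(\beta+\delta)+o(1),
\]
where $C_t$ depends only on $t$. Let $\beta,\delta\to0$. \qed

\subsection{Open problems}
\begin{problem}
Condition \eqref{lind} fails for $d_i\asymp(n/i)^\gamma$ with $1/3<\gamma<1/2$. Does $\lambda_1$ then have stable fluctuations, on a scale smaller than $w$?
\end{problem}

\begin{problem}
What is the limit law of $(\lambda_1-1)/w$ inside the critical window?
\end{problem}

\begin{problem}
A simple graph has $\lambda_1\le\sqrt N$, while $\alpha$ can be much larger, so Corollary~\ref{simple} needs some restriction on $\alpha$. What replaces $\alpha$ for uniform simple graphs when $\alpha\to\infty$? For bounded $\alpha$, does the Gaussian limit survive the conditioning on simplicity?
\end{problem}

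\end{document}
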